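\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fisoc}{\mathbf{F\textrm{-}Isoc}}
\newcommand{\ip}{[\tfrac{1}{p}]}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
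\newtheorem{cons}[theo]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Dwork's operator and overconvergent quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Addezio showed, by means of logarithmic Dieudonn\'e theory, that if an overconvergent $F$-isocrystal has slopes in $[s,s+1]$, then its convergent quotients of slope $s$ are overconvergent. We give an elementary proof, which works directly in every dimension and needs no upper bound on the slopes. It rests on one inequality for Dwork's operator $\psi$. The same argument reproves the theorem of Tsuzuki and D'Addezio on the slopes of $\dagger$-hulls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth variety $X$ over a perfect field $k$ of characteristic $p>0$. An overconvergent $F$-isocrystal $\calE^\dagger$ over $X$ has an underlying convergent $F$-isocrystal $\calE$, and this defines a functor $\iota\colon\Fisoc^\dagger(X)\to\Fisoc(X)$. Following D'Addezio, we call the convergent $F$-isocrystals obtained in this way \textit{$\dagger$-extendable}. The property does not pass to quotients in general. It fails, for example, for the slope $1$ quotient of the $F$-isocrystal of the universal ordinary elliptic curve \cite[Ex.~4.6]{Ked22}. The purpose of this article is to give a short proof that it does pass to quotients of minimal slope.

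\begin{theo}[Theorem \ref{main:t}]\label{intro-main:t}
Let $s\in\Q$, let $\calE$ be a $\dagger$-extendable $F$-isocrystal over $X$ with generic slopes $\geq s$, and let $\calF$ be a quotient of $\calE$ in $\Fisoc(X)$, isoclinic of slope $s$.
\begin{itemize}
\item[(i)] The $F$-isocrystal $\calF$ is $\dagger$-extendable.
\item[(ii)] Suppose that $X$ is the complement of a normal crossing divisor $D$ in a smooth variety $Y$, and that $\calE$ comes from a log $F$-isocrystal over $(Y,D)$. Then $\calF$ extends to an $F$-isocrystal over $Y$.
\end{itemize}
\end{theo}

When the slopes of $\calE$ lie in $[s,s+1]$, this is the main theorem of \cite{DA25} (Theorems 1.1 and 5.3 there). We derive (i) from a statement about power series. Write $R$ for the $p$-adic completion of $W(k)[x_1,\dots,x_d]$, write $R^\dagger\subseteq R$ for the subring of overconvergent series, and let $\psi$ be Dwork's left inverse of the Frobenius lift $x_i\mapsto x_i^p$.

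\begin{prop}[Proposition \ref{contraction:p}]\label{intro-contraction:p}
Let $A$ be an $r\times r$ matrix over $R^\dagger$ and let $Q\subseteq R^r$ be an $R$-submodule stable under $\Psi\colon v\mapsto\psi(Av)$. Let $Q'$ be the $R$-span of $Q\cap(R^\dagger)^r$. For every $n\geq1$ there exists $j\geq 0$ such that $\Psi^j(Q)\subseteq Q'+p^nR^r$.
\end{prop}

The reason is that $\psi$ divides degrees by $p$, so that the iterates of $\Psi$ push vectors towards a fixed ball of overconvergent series. In the application, $A$ is a Frobenius matrix of $\calE$ and $Q$ is a lattice in $\calF^\vee$. For $s=0$, the condition on $\calE$ allows us to take $A$ integral, while the condition on $\calF$ prevents $\Psi^j(Q)$ from shrinking $p$-adically. Nakayama's lemma then gives $Q\ip=Q'\ip$, which means that $\calF^\vee$ is spanned by overconvergent sections of $\calE^\vee$.

\medskip

We know of two earlier proofs of (i). The one in \cite{DA25}, for slopes in $[s,s+1]$, translates the question into one about $p$-divisible groups, using semi-stable reduction and the log Dieudonn\'e theory of Kato and Inoue. It then applies a result of Tate \cite[Prop.~12]{Tat67} and the criterion of Tsuzuki and Kedlaya for the overconvergence of unit-root $F$-isocrystals. The other, pointed out in \cite[\S1]{DA25}, obtains (i) as a special case of the theorem on \textit{$\dagger$-hulls} of \cite{Tsu19} and \cite[Thm.~4.1.3]{DA23}, which underlies the solution of Crew's parabolicity conjecture (see also \cite{DA26}). That theorem is proved over curves with de Jong's reverse slope filtration \cite[Prop.~5.5, \S8]{deJ98}, and in higher dimension with a Lefschetz theorem for overconvergent $F$-isocrystals.

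We use none of these results. Beyond the basic formalism of isocrystals, our proof of (i) needs the Dieudonn\'e--Manin classification, the Noetherianity of $R^\dagger$, and the fact that $X$ is locally finite \'etale over an affine space. For (ii) we also use, as \cite{DA25} does, the Katz--Crew description of unit-root $F$-isocrystals and Zariski--Nagata purity. With a few more lines, the argument for (i) gives the theorem on $\dagger$-hulls itself (Theorem \ref{hull:t}).

\medskip

The tools are classical. The operator $\Psi$ comes from the trace formulas of Dwork \cite{Dwo60} and Monsky \cite{Mon71}. Anderson \cite{And00} observed that modulo $p$ such an operator contracts every vector into a fixed finite-dimensional space (see also \cite{BS13}). In one variable, $\psi$ is a familiar source of overconvergent vectors in $(\varphi,\Gamma)$-modules \cite{CC99, Col10}. What we add is the application of this contraction to a submodule which is not known to be overconvergent. The reduction to affine space is a method of Kedlaya \cite{Ked04, Ked05}, also used in \cite{DA23}, and the local argument for (ii) is adapted from Fontaine \cite[\S B.1.4]{Fon90}.

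\subsection*{Overview of the paper}
Section \ref{sec:lattices} converts the slope conditions into the existence of Frobenius-stable lattices. The core of the proof of (i) is in \S\ref{sec:dwork}, and that of (ii) is in \S\ref{sec:local}. These two sections are independent of each other. In \S\ref{sec:main} we pass from modules to $F$-isocrystals.

\section{Frobenius-stable lattices}\label{sec:lattices}

This section fixes our terminology for Frobenius modules and proves a standard lemma, which is a weak form of \cite[Thm.~2.6.1]{Kat79}. A similar argument appears in the proof of \cite[Prop.~4.1]{DA25}.

\medskip

Let $S$ be a Noetherian ring with an endomorphism $\sigma$. We assume given an algebraically closed field $\Omega$ of characteristic $p$ and a Frobenius-equivariant embedding $S\subseteq W(\Omega)$ such that
\begin{equation}\label{saturated:eq}
S\ip\cap W(\Omega)=S.
\end{equation}
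If $S$ is $p$-complete and $p$-torsion free, $S/p$ is a domain, and $\sigma$ lifts the Frobenius, we always use the canonical map $S\to W(S/p)\subseteq W(\Omega)$, with $\Omega$ an algebraic closure of the fraction field of $S/p$. This map is injective modulo $p$, so it is an embedding satisfying \eqref{saturated:eq}.

\begin{defi}
A \textit{$\varphi$-module} over a ring with an endomorphism $\sigma$ is a finite projective module $E$ with a $\sigma$-linear map $\varphi\colon E\to E$ whose linearisation $\sigma^*E\to E$ is bijective. The dual $E^\vee$ is a $\varphi$-module by the rule $(\varphi\lambda)(\varphi e)=\sigma(\lambda(e))$. If $E$ is a $\varphi$-module over $S\ip$, its \textit{generic slopes} are the slopes of $E\otimes_SW(\Omega)$, and a \textit{lattice} of $E$ is a finitely generated $S$-submodule which spans $E$ over $S\ip$.
\end{defi}

\begin{lemm}\label{lattice:l}
A $\varphi$-module $E$ over $S\ip$ with generic slopes $\geq0$ has a $\varphi$-stable lattice.
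\end{lemm}

\begin{proof}
Write $E$ as a direct summand of $S\ip^m$. By the Dieudonn\'e--Manin classification, $E\otimes_SW(\Omega)$ has a $\varphi$-stable $W(\Omega)$-lattice $\Lambda$. After multiplying it by a power of $p$, we may assume $\Lambda\subseteq W(\Omega)^m$. The $S$-module $E\cap\Lambda$ is $\varphi$-stable and spans $E$. By \eqref{saturated:eq} it is contained in $S^m$, so it is finitely generated.
\end{proof}

\section{Dwork's operator}\label{sec:dwork}

Here we work over the affine space. We first prove the contraction property of $\psi$ (Proposition \ref{contraction:p}) and then use it to produce overconvergent vectors in a convergent $\varphi$-module (Corollary \ref{generation:c}). Connections play no role.

\begin{nota}
Let $W\coloneqq W(k)$ and let $R$ be the $p$-adic completion of $W[x_1,\dots,x_d]$. For $f=\sum_\alpha a_\alpha x^\alpha\in R$ and $\rho>1$, set
$$|f|_\rho\coloneqq\sup_\alpha|a_\alpha|\rho^{|\alpha|}\in[0,\infty],\qquad\text{where }|\alpha|\coloneqq\alpha_1+\dots+\alpha_d.$$
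For a vector or a matrix we take the maximum over the entries. The ring $R^\dagger$ consists of those $f\in R$ with $|f|_\rho<\infty$ for some $\rho>1$. It is Noetherian \cite{Ful69}, with $p$-adic completion $R$. We extend the Frobenius $\sigma$ of $W$ to both rings by $\sigma(x_i)=x_i^p$. Since $R^\dagger\ip\cap R=R^\dagger$, Lemma \ref{lattice:l} applies to $R^\dagger$ as well as to $R$.
\end{nota}

\textit{Dwork's operator} is the additive map
$$\psi\colon R\to R,\qquad\sum_\alpha a_\alpha x^\alpha\mapsto\sum_\alpha\sigma^{-1}(a_{p\alpha})x^\alpha.$$
It satisfies $\psi(1)=1$ and $\psi(\sigma(f)g)=f\psi(g)$. Since $|a|\leq|a|^{1/p}$ for $a\in W$, we have $|a_{p\alpha}|\rho^{|\alpha|}\leq(|a_{p\alpha}|\rho^{|p\alpha|})^{1/p}$, and therefore
\begin{equation}\label{psi:eq}
|\psi(f)|_\rho\leq|f|_\rho^{1/p}\qquad\text{for every }f\in R.
\end{equation}

\begin{prop}\label{contraction:p}
Let $A$ be an $r\times r$ matrix over $R^\dagger$ and let $Q\subseteq R^r$ be an $R$-submodule stable under $\Psi\colon v\mapsto\psi(Av)$. Let $Q'$ be the $R$-span of $Q\cap(R^\dagger)^r$. For every $n\geq1$ there exists $j\geq0$ such that $\Psi^j(Q)\subseteq Q'+p^nR^r$.
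\end{prop}

\begin{proof}
Choose $\rho>1$ and $C\geq1$ with $|A|_\rho\leq C$. By \eqref{psi:eq} we have $|\Psi(v)|_\rho\leq(C|v|_\rho)^{1/p}$. As $C^{2/p}\leq C$, induction on $j$ gives
\begin{equation}\label{iterate:eq}
|\Psi^j(v)|_\rho\leq C|v|_\rho^{1/p^j}.
\end{equation}
Consider the $W$-module
$$B\coloneqq\{v\in R^r:|v|_\rho\leq2C\rho^d\}\subseteq(R^\dagger)^r,$$
and write $B_m$ and $Q_m$ for the images of $B$ and $Q$ in $(R/p^m)^r$. Both $B$ and $Q$ are $p$-adically closed in $R^r$: the first is defined by bounds on the coefficients, and the second is a submodule of a finite module over a $p$-complete Noetherian ring. Hence
$$B\cap Q=\varprojlim_m\,(B_m\cap Q_m).$$
Each $B_m$ consists of vectors of polynomials of bounded degree, so it has finite length over $W$. The inverse system therefore satisfies the Mittag-Leffler condition, and we can fix $m\geq n$ such that $B_m\cap Q_m$ and $B\cap Q$ have the same image in $(R/p^n)^r$.

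\medskip

Choose $v_1,\dots,v_l\in W[x_1,\dots,x_d]^r$ whose classes generate the $R$-module $Q_m$, and take $j$ so large that $|v_i|_\rho^{1/p^j}\leq2$ for all $i$. Let $\alpha$ run over $\{0,\dots,p^j-1\}^d$. Since $|\alpha|\leq dp^j$, the inequality \eqref{iterate:eq} shows that $\Psi^j(x^\alpha v_i)\in B$. The class of this vector modulo $p^m$ also lies in $Q_m$, because $Q$ is stable under $\Psi$. By the choice of $m$, we get
$$\Psi^j(x^\alpha v_i)\in(B\cap Q)+p^nR^r\subseteq Q'+p^nR^r.$$
The monomials $x^\alpha$ form a basis of $R$ over $\sigma^j(R)$. Thus every $v\in Q$ is congruent modulo $p^m$ to a sum $\sum_{i,\alpha}\sigma^j(f_{i,\alpha})x^\alpha v_i$ with $f_{i,\alpha}\in R$. Then $\Psi^j(v)$ is congruent modulo $p^m$ to $\sum_{i,\alpha}f_{i,\alpha}\Psi^j(x^\alpha v_i)$, so it lies in $Q'+p^nR^r$.
\end{proof}

For Theorem \ref{intro-main:t}, only the case $T=L$ of the next statement is needed.

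\begin{coro}\label{generation:c}
Let $M$ be a $\varphi$-module over $R^\dagger\ip$ with generic slopes $\leq0$, and let $L$ be a sub-$\varphi$-module of $\widehat M\coloneqq M\otimes_{R^\dagger}R$. Let $\pi\colon L\twoheadrightarrow T$ be a surjection of $\varphi$-modules over $R\ip$, where all the generic slopes of $T$ are $0$. Then $\pi(L\cap M)$ generates $T$.
\end{coro}

\begin{proof}
Every $\varphi$-module $E$ over $R\ip$ carries an additive operator $\Psi$ defined by
$$\Psi(f\varphi(e))=\psi(f)e\qquad(f\in R,\ e\in E).$$
This is well defined because $E\simeq R\otimes_{\sigma,R}E$ and $\psi(f\sigma(g))=\psi(f)g$. The operator $\Psi$ commutes with morphisms of $\varphi$-modules, and $\Psi\circ\varphi$ is the identity.

By Lemma \ref{lattice:l}, the dual $M^\vee$ has generators $\lambda_1,\dots,\lambda_r$ such that $\varphi(\lambda_i)=\sum_hA_{ih}\lambda_h$ for some matrix $A$ over $R^\dagger$. The map $(\lambda_1,\dots,\lambda_r)$ identifies $M$ with a direct summand of $R^\dagger\ip^r$. In particular, $\widehat M\subseteq R\ip^r$ and $M=\widehat M\cap R^\dagger\ip^r$. In these coordinates the operator $\Psi$ of $\widehat M$ is $v\mapsto\psi(Av)$. Indeed, for $v=f\varphi(e)$ the $i$-th entry of $Av$ is $(\varphi\lambda_i)(v)=f\sigma(\lambda_i(e))$, and $\psi$ sends this to $\psi(f)\lambda_i(e)$.

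\medskip

It follows that $Q\coloneqq L\cap R^r$ is a lattice of $L$ to which Proposition \ref{contraction:p} applies. Let $Q'$ be the $R$-span of $Q\cap(R^\dagger)^r\subseteq L\cap M$. By Lemma \ref{lattice:l}, the lattice $\pi(Q)$ of $T$ is commensurable with a $\varphi$-stable one, so there exists $c\geq0$ such that $p^c\varphi^j(\pi(Q))\subseteq\pi(Q)$ for all $j$. Applying $\Psi^j$, we find
$$p^c\pi(Q)\subseteq\pi(\Psi^j(Q))\qquad\text{for all }j\geq0.$$
On the other hand, since $Q\cap p^{c+1}R^r=p^{c+1}Q$, Proposition \ref{contraction:p} provides $j$ with $\Psi^j(Q)\subseteq Q'+p^{c+1}Q$. Hence
$$p^c\pi(Q)\subseteq\pi(Q')+p^{c+1}\pi(Q).$$
By Nakayama's lemma, the finite $R$-module $p^c\big(\pi(Q)/\pi(Q')\big)$ vanishes. Thus $T=\pi(Q')\ip$.
\end{proof}

\section{Extension across a divisor}\label{sec:local}

We turn to the local statement behind Theorem \ref{intro-main:t}(ii). It takes the place of the result of Tate used in \cite{DA25}, and its proof follows the idea of Fontaine's bound on the rank of $\varphi$-stable submodules of an \'etale $\varphi$-module \cite[\S B.1.4]{Fon90}.

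\medskip

Let $S$ be a $p$-complete and $p$-torsion free Noetherian ring with a Frobenius lift $\sigma$, such that $S/p$ is a discrete valuation ring with fraction field $\kappa$. Let $\calO$ be the completion of $S_{(p)}$. It is a discrete valuation ring with uniformiser $p$ and residue field $\kappa$, the lift $\sigma$ extends to it, and $S\ip\cap\calO=S$.

\begin{prop}\label{local:p}
Let $E$ be a $\varphi$-module over $S\ip$ with generic slopes $\geq0$, and let $T$ be a quotient $\varphi$-module of $E\otimes_S\calO$ of rank $n$, all of whose generic slopes are $0$. Then $T$ has a basis in which the matrix of $\varphi$ lies in $\GL_n(S)$.
\end{prop}

\begin{proof}
Let $I\subseteq T$ be the image of a $\varphi$-stable lattice of $E$ (Lemma \ref{lattice:l}) and let $T^+$ be its $\calO$-span. This is a $\varphi$-stable lattice of $T$, on which the determinant of $\varphi$ is a unit because the slopes are $0$. Therefore $\varphi$ acts on $T^+/p\simeq\kappa^n$ by raising the coordinates to the $p$-th power and applying an invertible matrix. For the sup norm defined by the valuation of $\kappa$, there is then $\varepsilon>0$ with $|\varphi(y)|\geq\varepsilon|y|^p$ for all $y\in\kappa^n$. In particular, every vector with bounded $\varphi$-orbit lies in the ball $|y|^{p-1}\leq1/\varepsilon$.

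\medskip

Consider the $\varphi$-stable $S$-module $J\coloneqq T^+\cap I\ip$. Since $J\cap pT^+=pJ$, we have $J/p\subseteq\kappa^n$. The $\varphi$-orbit of an element of $J$ is contained, for some $c$, in the finitely generated $S$-module $T^+\cap p^{-c}I$, so its image in $\kappa^n$ is bounded. Hence $J/p$ is contained in the ball above. It also spans $\kappa^n$, as $I\subseteq J$. We deduce that $J/p$ is free of rank $n$ over $S/p$.

Lift a basis of $J/p$ to $y_1,\dots,y_n\in J$. These vectors form an $\calO$-basis of $T^+$. They also generate $J$ over $S$, because $S$ is $p$-complete and $J$ is $p$-adically separated. So the matrix of $\varphi$ in this basis has entries in $S$. We have seen that its determinant is a unit of $\calO$. It is a unit of $S\ip$ too, since $J\ip=I\ip$ is a quotient of $E$ and is therefore generated by the image of $\varphi$. The inverse of the determinant thus lies in $S\ip\cap\calO=S$.
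\end{proof}

\section{Main theorem}\label{sec:main}

It remains to translate Corollary \ref{generation:c} and Proposition \ref{local:p} into the language of $F$-isocrystals. We use the following facts, for which \cite[\S\S2--3]{Ked22} is a convenient reference.

\begin{itemize}
\item[(a)] The categories $\Fisoc^\dagger(X)$ and $\Fisoc(X)$ are abelian tensor categories with duals, and they satisfy Zariski descent on $X$. The tensor functor $\iota$ is exact and faithful.
\item[(b)] The variety $X$ is covered by open subsets which are finite \'etale over an affine space (\cite{Ked05}, \cite[Rmk.~2.9]{Ked22}).
\item[(c)] Let $S$ be a $p$-complete flat $W$-algebra with a Frobenius lift, such that $S/p$ is a normal domain. Then $\varphi$-modules over $S$ are equivalent to continuous representations of $\pi_1(\Spec(S/p))$ on finite free $\Z_p$-modules, compatibly with base change \cite[Prop.~4.1.1]{Kat73}. For $X$ connected, this induces an equivalence between unit-root $F$-isocrystals over $X$ and continuous finite-dimensional $\Q_p$-representations of $\pi_1(X)$ \cite[Thm.~2.1]{Cre87}.
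\end{itemize}

For each $s\in\Q$, we fix a nonzero constant $F$-isocrystal $\calC_s$ which is isoclinic of slope $s$.

\begin{cons}\label{push:cons}
Let $U$ be finite \'etale over $\mathbb{A}^d_k$. As $R^\dagger$ is henselian along $p$, the cover lifts to a finite \'etale $R^\dagger$-algebra $R_U^\dagger$, to which $\sigma$ extends uniquely \cite{Ete02}. Its $p$-adic completion is $R_U\coloneqq R_U^\dagger\otimes_{R^\dagger}R$. Overconvergent (resp.\ convergent) $F$-isocrystals over $U$ are the same as $\varphi$-modules over $R_U^\dagger\ip$ (resp.\ $R_U\ip$) with a compatible integrable connection, and $\iota$ is the functor $-\otimes_{R^\dagger}R$ (see \cite[\S2.5]{Ber96}).

By \'etaleness, the relative Frobenius $R^\dagger\otimes_{\sigma,R^\dagger}R_U^\dagger\to R_U^\dagger$ is bijective. We may therefore regard these modules as $\varphi$-modules over $R^\dagger\ip$ (resp.\ $R\ip$). This is the usual pushforward to $\mathbb{A}^d_k$. It preserves the set of generic slopes, because $R_U\otimes_RW(\Omega)$ is a product of copies of $W(\Omega)$.
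\end{cons}

\begin{prop}\label{cover:p}
Let $U$ be finite \'etale over $\mathbb{A}^d_k$ and let $\calM^\dagger\in\Fisoc^\dagger(U)$ have generic slopes $\leq-s$. Let $\calL\subseteq\calM$ be a subobject in $\Fisoc(U)$ and let $\calT$ be a quotient of $\calL$, isoclinic of slope $-s$. There exists a subobject $\calN^\dagger\subseteq\calM^\dagger$ such that $\calN$ is contained in $\calL$ and surjects onto $\calT$.
\end{prop}

\begin{proof}
Let $M$, $L$ and $T$ be the modules attached to $\calM^\dagger$, $\calL$ and $\calT$, and set $N\coloneqq L\cap M$ inside $\widehat M$. This is an $R_U^\dagger\ip$-submodule of $M$ stable under $\varphi$ and the connection. Being a finite module with a connection, it is projective. Every $v\in\widehat M$ can be written uniquely as
$$v=\sum_{\alpha\in\{0,\dots,p-1\}^d}x^\alpha\varphi(v_\alpha)\qquad\text{with }v_\alpha\in\widehat M,$$
and the same holds with $L$ or $M$ in place of $\widehat M$. It then holds for $N$ as well, which means that $\sigma^*N\to N$ is bijective. So $N$ defines a subobject $\calN^\dagger\subseteq\calM^\dagger$ with $\calN\subseteq\calL$.

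We have to check that the image of $N$ generates $T$. Tensoring with $\calC_s$ replaces each of the modules $M$, $L$, $T$ and $N$ by a direct sum of copies of itself, so we may assume $s=0$. By Construction \ref{push:cons}, this case is Corollary \ref{generation:c}.
\end{proof}

\begin{theo}\label{main:t}
Let $s\in\Q$, let $\calE$ be a $\dagger$-extendable $F$-isocrystal over $X$ with generic slopes $\geq s$, and let $\calF$ be a quotient of $\calE$ in $\Fisoc(X)$, isoclinic of slope $s$.
\begin{itemize}
\item[(i)] The $F$-isocrystal $\calF$ is $\dagger$-extendable.
\item[(ii)] Suppose that $X$ is the complement of a normal crossing divisor $D$ in a smooth variety $Y$, and that $\calE$ comes from a log $F$-isocrystal over $(Y,D)$. Then $\calF$ extends to an $F$-isocrystal over $Y$.
\end{itemize}
\end{theo}

\begin{proof}
(i) Write $\calE=\iota(\calE^\dagger)$ and let $\calM^\dagger$ be the dual of $\calE^\dagger$. Cover $X$ by open subsets $U$ as in (b). Proposition \ref{cover:p}, with $\calL=\calT=\calF^\vee|_U$, gives subobjects $\calN_U^\dagger\subseteq\calM^\dagger|_U$ such that $\calN_U=\calF^\vee|_U$. Since $\iota$ is exact and faithful, a subobject of an overconvergent $F$-isocrystal is determined by its image under $\iota$. The $\calN_U^\dagger$ therefore agree on overlaps and glue to a subobject $\calN^\dagger\subseteq\calM^\dagger$ with $\calN=\calF^\vee$. The dual of $\calN^\dagger$ is an overconvergent extension of $\calF$.

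\medskip

(ii) We may take $Y$ connected. Suppose first that $s=0$, and let $V$ be the representation of $\pi_1(X)$ attached to $\calF$ by (c). Let $\eta$ be a generic point of $D$. Choose an affine neighbourhood of $\eta$ with \'etale coordinates $t_1,\dots,t_d$ in which $D$ is defined by $t_1=0$, and lift it to a smooth formal scheme over $W$ with the Frobenius lift $\sigma(t_i)=t_i^p$. Let $S$ be the $p$-adic completion of the local ring of this lift at $\eta$, so that $S/p=\calO_{Y,\eta}$ and we are in the setting of \S\ref{sec:local}.

Since $\sigma$ respects the log structure, the log $F$-isocrystal gives a $\varphi$-module $E$ over $S\ip$ (see \cite[Def.~7.1]{Ked22}).\footnote{If log $F$-isocrystals are only required to be coherent, we divide $E$ by its torsion. The result is a $\varphi$-module because $S\ip$ is a principal ideal domain, and $E\otimes_S\calO$ is unchanged.} The quotient $\calF$ gives a quotient $T$ of $E\otimes_S\calO$ of slope $0$. By Proposition \ref{local:p}, the module $T$ is the base change of a $\varphi$-module over $S$. By (c), this implies that the action on $V$ of the Galois group of $\kappa=k(X)$ factors through $\pi_1(\Spec(\calO_{Y,\eta}))$. Thus $V$ is unramified at every generic point of $D$. By Zariski--Nagata purity \cite[Thm.~X.3.1]{SGA1}, it is a representation of $\pi_1(Y)$, and so $\calF$ extends to a unit-root $F$-isocrystal over $Y$.

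For general $s$, the previous case shows that $\calF\otimes\calC_{-s}$ has a unit-root extension to $Y$. Hence $\calF\otimes\calC_{-s}\otimes\calC_{-s}^\vee$ has an isoclinic extension $\calG$, and $\calF$ is a direct summand of $\calG|_X$. The corresponding projector is an invariant vector in the representation of $\pi_1(X)$ attached to the unit-root $F$-isocrystal $(\calG\otimes\calG^\vee)|_X$. As $\pi_1(X)\to\pi_1(Y)$ is surjective, it extends to a projector of $\calG$, whose image extends $\calF$.
\end{proof}

To conclude, we show how Proposition \ref{cover:p} yields the theorem on $\dagger$-hulls. This needs one further fact: for a dense open $U\subseteq X$ and $\calM^\dagger\in\Fisoc^\dagger(X)$, every subobject of $\calM^\dagger|_U$ extends to a subobject of $\calM^\dagger$. For the underlying isocrystals this is \cite[Prop.~5.3.1]{Ked07}, and the extension is stable under Frobenius because it is unique.

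\begin{theo}[{\cite{Tsu19}, \cite[Thm.~4.1.3]{DA23}}]\label{hull:t}
Suppose that $X$ is connected and that $\calE^\dagger\in\Fisoc^\dagger(X)$ has constant Newton polygon. Let $\calF\subseteq\calE$ be a nonzero subobject and let $\calG^\dagger\subseteq\calE^\dagger$ be the smallest subobject with $\calF\subseteq\calG$. Then the slope filtrations of $\calF$ and $\calG$ have the same first step.
\end{theo}

\begin{proof}
Let $\calG_1$ be the first step of the slope filtration of $\calG$ and let $s$ be its slope. It suffices to show that $\calG_1\subseteq\calF$. Let $\calM^\dagger$ be the dual of $\calG^\dagger$, let $\calL\coloneqq(\calG/\calF)^\vee$, and let $\calT$ be the dual of the image of $\calG_1$ in $\calG/\calF$. Apply Proposition \ref{cover:p} over a dense open $U$ as in (b), and extend the resulting subobject to $\calN^\dagger\subseteq\calM^\dagger$. The pairing between $\calN$ and $\calF$ vanishes over $U$, hence over $X$. By the minimality of $\calG^\dagger$, the annihilator of $\calN^\dagger$ is the whole of $\calG^\dagger$, so $\calN^\dagger=0$. Since $\calN|_U$ surjects onto $\calT|_U$, we get $\calT=0$, that is, $\calG_1\subseteq\calF$.
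\end{proof}

\end{document}
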